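\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Psef}{Psef}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\codim}{codim}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{\Large A short proof of Li's theorems on the cones of cycles\\ of spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Qifeng Li described the smooth projective toric, toroidal and horospherical varieties whose nef and pseudo-effective cones agree in a given codimension. We give a short proof of his theorem in its full form. In the toroidal case, homogeneity follows from Koll\'ar's injectivity theorem. In the horospherical case, the theorem follows from the dimension formula for orbits, with no description of extremal contractions and no smoothness criterion for colored fans. The toric case is a corollary.
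\end{abstract}

\tableofcontents

\section{Introduction}

In higher codimension, positivity of cycles behaves less well than positivity of divisors. Debarre, Ein, Lazarsfeld and Voisin \cite{DELV11} found nef classes on abelian varieties which are not pseudo-effective. Li \cite{Li13} proved that spherical varieties carry no such classes, and investigated when the two notions coincide. The purpose of this paper is to simplify the proof of his results.

All varieties are defined over $\mathbb{C}$. For a smooth complete variety $X$ of dimension $n$, let $N^k(X)_{\mathbb{R}}$ be the space of real cycles of codimension $k$ modulo numerical equivalence. The classes of subvarieties span a cone $\Eff^k(X)$, whose closure is $\Psef^k(X)$. The cone $\Nef^k(X)$ is the dual of $\Psef^{n-k}(X)$.

Fix a connected reductive group $G$ and a Borel subgroup $B$. A normal $G$-variety is \emph{spherical} if $B$ has a dense orbit in it.

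\begin{thm}[{\cite[Thm.~1.1]{Li13}}; see Section \ref{s:nef}]\label{A}
On a smooth complete spherical variety $X$ we have $\Nef^k(X)\subseteq\Psef^k(X)=\Eff^k(X)$ for every $k$. All these cones are rational polyhedral, and a product of nef classes is nef.
\end{thm}

The main theorem concerns the case of equality. A spherical variety is \emph{toroidal} if every $B$-stable prime divisor containing a $G$-orbit is $G$-stable. It is \emph{horospherical} if some point of the open $G$-orbit is fixed by a maximal unipotent subgroup.

\begin{thm}[{\cite[Thm.~1.2]{Li13}}; see Theorems \ref{toric}, \ref{toroidal}, \ref{codim2} and \ref{product}]\label{B}
Let $X$ be a smooth projective $G$-spherical variety of dimension $n$. In $(i)$ and $(ii)$ assume $n\geq2$, so that the range of $k$ is not empty.

$(i)$ A toric $X$ satisfies $\Nef^k(X)=\Psef^k(X)$ for some $1\leq k\leq n-1$ exactly when it is a product of projective spaces.

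$(ii)$ A toroidal $X$ satisfies $\Nef^k(X)=\Psef^k(X)$ for some $1\leq k\leq n-1$ exactly when it is a rational homogeneous space.

$(iii)$ For horospherical $X$ with $n\geq3$, the equality $\Nef^2(X)=\Psef^2(X)$ implies $\Nef^1(X)=\Psef^1(X)$.

$(iv)$ Let $X$ be horospherical with $\Nef^1(X)=\Psef^1(X)$. There are a parabolic subgroup $P$ with Levi factor $L$ and a $G$-equivariant morphism $X\to G/P$ whose fibers are isomorphic to a product of smooth projective $L$-horospherical varieties of Picard number one.
\end{thm}

Theorem \ref{A} already has a short proof in \cite{Li13}, and we only repeat it. The work lies in Theorem \ref{B}, and we know of no proof of it other than Li's. For $(i)$ he quotes the classification of Fujino and Sato \cite{FS09}. For $(ii)$ he quotes an exact sequence of Bien and Brion \cite{BB96}, which rests on Knop's vanishing theorem \cite{Kn94}. For $(iii)$ he combines Brion's description of extremal contractions \cite{Br93} with Ionescu's inequality in an analysis of four cases. For $(iv)$ he develops a theory of immersions and products of colored fans and applies Pasquier's smoothness criterion \cite{Pa06}.

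None of these tools is needed. From the theory of spherical varieties we use only the standard descriptions of divisors and orbits in Propositions \ref{basic}, \ref{regular} and \ref{orbits}. For $(ii)$ we add one general theorem, Koll\'ar's injectivity theorem. For $(iii)$ we obtain the necessary surface by intersecting an orbit closure with translates of one divisor. For $(iv)$ we map $X$ to a product by linear systems and count dimensions. The count comes out right because codimension is subadditive for intersections in a smooth variety. Ideas taken from earlier work are credited where they occur.

Section \ref{s:sph} recalls the facts we need about divisors, and Section \ref{s:nef} contains the proof of Theorem \ref{A}. Theorem \ref{B} is proved in Section \ref{s:main}: after a general lemma in Subsection \ref{ss:gen}, we treat $(ii)$ in Subsection \ref{ss:tor}, $(iii)$ and $(iv)$ in Subsection \ref{ss:horo}, and $(i)$ in Subsection \ref{ss:toric}.

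\medskip
\textbf{Conventions and notation.} Varieties are irreducible. We fix a maximal torus $T\subseteq B$, and write $B^-$ for the opposite Borel subgroup and $U^-$ for its unipotent radical. The support of a positive root is the set of simple roots occurring in it; it is connected in the Dynkin diagram. Passing to a finite cover of $G$, we assume that all line bundles on $X$ are $G$-linearizable. This does not affect the theorems, since the kernel of the cover acts trivially on $X$ and on the varieties we construct from it.

\section{Spherical varieties}\label{s:sph}

Let $X$ be a smooth complete spherical variety, and $\fB$ the set of its $B$-stable prime divisors. The $G$-stable ones are the \emph{boundary divisors}, and the others are the \emph{colors}. For a $G$-orbit $O$ put $\fB(O)=\{D\in\fB\mid D\supseteq O\}$. Let $M$ be the lattice of weights of $B$-eigenvectors in $\mathbb{C}(X)$, let $r$ be its rank, and let $N$ be the dual lattice. A weight determines its eigenvector up to a scalar, so the order of vanishing along $D\in\fB$ is an element $\nu_D\in N$.

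\begin{prop}[{\cite{Br86}, \cite[Thm.~1.3]{Br93}, \cite[Prop.~3.1]{Br89}, \cite[Thm.~6.3]{Kn91}}]\label{basic}
$(i)$ The number of $B$-orbits in $X$ is finite.

$(ii)$ The sequence $0\to M\xrightarrow{(\nu_D)}\ZZ^{\fB}\to\Pic(X)\to0$ is exact.

$(iii)$ If $O$ is a closed $G$-orbit, then $(\nu_D)_{D\in\fB(O)}$ is a basis of $N$. Equivalently, the classes of the divisors in $\fB\setminus\fB(O)$ form a basis of $\Pic(X)$.
\end{prop}

The next lemma goes back to Brion \cite{Br89,Br93}; see also \cite[\S3]{Zh26} for this formulation.

\begin{lem}\label{bpf}
Suppose that $X$ is projective and that $O$ is a closed $G$-orbit. A nef divisor has nonnegative coordinates in the basis $\fB\setminus\fB(O)$. In particular, nef divisors are globally generated.
\end{lem}

\begin{proof}
Let $A$ be very ample. The sections of $A$ vanishing on $O$ form a proper $G$-submodule. A complementary submodule contains a $B$-eigenvector, whose divisor is a nonnegative combination of $\fB\setminus\fB(O)$. This proves the first assertion for ample divisors, and it follows for nef divisors by taking limits. Consequently the base locus of a nef divisor contains no closed orbit. Being closed and $G$-stable, it is empty.
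\end{proof}

\section{Nef and effective classes on smooth complete spherical varieties}\label{s:nef}

This section follows \cite[\S3]{Li13}. It starts from a degeneration argument of Hirschowitz \cite{Hi84}, see also \cite{FMSS95}.

\begin{lem}\label{degenerate}
If a connected solvable linear group $\Gamma$ acts on a variety $X$, then every subvariety $Z$ is rationally equivalent to an effective sum of $\Gamma$-stable subvarieties.
\end{lem}

\begin{proof}
Choose a connected normal subgroup $\Gamma'$ of codimension one. By induction we may assume that $Z$ is $\Gamma'$-stable. The quotient $\Gamma/\Gamma'$ is $\mathbb{G}_a$ or $\mathbb{G}_m$, so it embeds equivariantly in $\PP^1$ with a fixed point $\infty$. The closure of $\{(gz,g\Gamma')\mid g\in\Gamma,\ z\in Z\}$ in $X\times\PP^1$ is a rational equivalence between $Z$ and its fiber over $\infty$, which is $\Gamma$-stable.
\end{proof}

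\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{degenerate}, the cone $\Eff^k(X)$ is spanned by finitely many $B$-orbit closures. Hence it is closed and rational polyhedral, and so is its dual.

Let $Z\subseteq X$ be a subvariety and $\Delta$ the diagonal embedding. Applying the lemma to $B\times B$, which has finitely many orbits in $X\times X$, we get $\Delta_*[Z]=\sum c_i[Z_i\times Z_i']$ with $c_i\geq0$. For $\eta\in\Nef^k(X)$ the projection formula gives
\[
\eta\cdot Z=p_{2*}\big(p_1^*\eta\cdot\Delta_*[Z]\big)=\sum_{\dim Z_i=k}c_i\,(\eta\cdot Z_i)\,[Z_i'].
\]
Thus multiplication by a nef class preserves effectivity. Taking $Z=X$ shows that $\eta$ is effective. Multiplying successively by two nef classes shows that their product is nef.
\end{proof}

\section{Spherical varieties on which the two cones coincide}\label{s:main}

From now on $X$ is a smooth projective spherical variety of dimension $n$. By Theorem \ref{A}, the equality $\Nef^k(X)=\Psef^k(X)$ means that
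\begin{equation}\tag{$*_k$}
\text{effective cycles of codimensions $k$ and $n-k$ meet nonnegatively.}
\end{equation}
By Lemma \ref{degenerate}, condition $(*_1)$ holds if and only if every $D\in\fB$ is nef.

\subsection{General spherical varieties}\label{ss:gen}

To a divisor which is not nef we attach a negative intersection number. The computation is a variant of the one in \cite[Thm.~4.1]{Li13}, but we do not need the contraction to be extremal.

\begin{lem}\label{contract}
Let $D$ be a prime divisor which is not nef. There is a birational morphism $\varphi:X\to X'$ onto a normal projective variety with the following properties.

$(i)$ The exceptional locus $\Exc(\varphi)$ is nonempty, $G$-stable and contained in $D$, and $D$ is negative on every contracted curve.

$(ii)$ Each irreducible component $Y$ of $\Exc(\varphi)$ is $G$-stable of dimension $a\geq1$, and there are globally generated divisors $H_1,\dots,H_{a-1}$ with
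\[
D\cdot H_1\cdots H_{a-1}\cdot Y<0.
\]
\end{lem}

\begin{proof}
Take $A$ ample and $t>0$ maximal such that $H=A+tD$ is nef. The nef cone is rational polyhedral, so after scaling we may assume that $t$ is an integer and $A$ is very ample. Then $H$ is globally generated by Lemma \ref{bpf}, and it is not ample. Let $\varphi$ be the morphism with connected fibers defined by $H$.

A curve $C$ is contracted if and only if $H\cdot C=0$. In that case $tD\cdot C=-A\cdot C<0$, so $C\subseteq D$. The union of these curves is nonempty, closed and $G$-stable, and by Zariski's main theorem it is the exceptional locus. This proves $(i)$.

The component $Y$ is $G$-stable because $G$ is connected. It is covered by contracted curves, so $b=\dim\varphi(Y)<a$. The class $\gamma=H^b\cdot A^{a-b-1}\cdot Y$ satisfies $H\cdot\gamma=0$ and $A\cdot\gamma>0$. Hence $D\cdot\gamma<0$.
\end{proof}

\subsection{Toroidal varieties}\label{ss:tor}

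We first show that $(*_k)$ implies $(*_1)$, and then that $(*_1)$ produces enough vector fields. The following consequence of the local structure theorem is standard.

\begin{prop}[{\cite[Prop.~2.2.1]{BB96}, \cite[Cor.~3.2.2]{Br07}}]\label{regular}
If $X$ is toroidal, the sum $\partial$ of the boundary divisors has simple normal crossings, and each $G$-orbit closure is the transversal intersection of the boundary divisors containing it. The bundle $T_X(-\log\partial)$ is globally generated.
\end{prop}

The splitting in the next proof is Li's \cite[\S4.3]{Li13}.

\begin{lem}\label{reduce}
If $X$ is toroidal and $(*_k)$ holds for some $1\leq k\leq n-1$, then $(*_1)$ holds.
\end{lem}

\begin{proof}
Suppose that $D\in\fB$ is not nef, and take $Y$ as in Lemma \ref{contract}. As $D$ contains a $G$-orbit, it is a boundary divisor. Hence $Y=D\cdot E_2\cdots E_{n-a}$ for distinct boundary divisors $D,E_2,\dots,E_{n-a}$, and
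\[
D\cdot D\cdot E_2\cdots E_{n-a}\cdot H_1\cdots H_{a-1}<0.
\]
Divide these $n$ factors into groups of sizes $k$ and $n-k$, with one copy of $D$ in each. Each group consists of distinct boundary divisors and globally generated divisors, so its product is effective. This contradicts $(*_k)$.
\end{proof}

We now use Koll\'ar's injectivity theorem \cite[Thm.~2.2]{Ko86} in the following form: \emph{if $\Lambda$ is a globally generated divisor on a smooth projective variety $Z$, then multiplication by any nonzero section of $\Lambda$ is injective from $H^q(Z,K_Z+\Lambda)$ to $H^q(Z,K_Z+2\Lambda)$ for all $q$.} No group action is involved in the next statement.

\begin{prop}\label{log}
Let $\partial=\sum E_i$ be a simple normal crossing divisor on a smooth projective variety $X$ of dimension $n\geq1$. If $\cE=T_X(-\log\partial)$ and all $\cO_X(E_i)$ are globally generated, then so is $T_X$.
\end{prop}

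\begin{proof}
Let $p:Z\to X$ be the bundle of rank one quotients of $\cE$, with tautological class $\xi$. Since $\det\cE=-K_X-\partial$, we have $K_Z=-n\xi-p^*\partial$. Therefore
\[
\xi=K_Z+\Lambda,\qquad\text{where }\Lambda=(n+1)\xi+p^*\partial\text{ is globally generated.}
\]
Apply Koll\'ar's theorem to the product of the canonical section of $p^*\partial$ and a nonzero section of $(n+1)\xi$. It shows in particular that $H^1(Z,\xi)\to H^1(Z,\xi+p^*\partial)$ is injective. By the Leray spectral sequence, this is the map $H^1(X,\cE)\to H^1(X,\cE(\partial))$.

Since $\cE\subseteq T_X\subseteq\cE(\partial)$, the map $H^1(X,\cE)\to H^1(X,T_X)$ is injective too. Hence
\[
0\to\cE\to T_X\to\bigoplus_i\cO_{E_i}(E_i)\to0
\]
remains exact on global sections. The outer terms are globally generated, so the middle term is.
\end{proof}

The last exact sequence is used in the same way in \cite[\S4.3]{Li13}; compare \cite[Prop.~3.5.1]{Br07}. Li obtains its exactness on sections from \cite{BB96}, that is, from the vanishing of $H^1(X,\cE)$ for toroidal varieties. Knop's proof of that vanishing \cite{Kn94} applies a theorem of Koll\'ar to the moment map. When the boundary is globally generated, injectivity suffices and the moment map can be dispensed with.

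\begin{thm}\label{toroidal}
A toroidal $X$ satisfying $(*_k)$ for some $1\leq k\leq n-1$ is a rational homogeneous space. A rational homogeneous space satisfies $(*_k)$ for all $k$.
\end{thm}

\begin{proof}
The boundary divisors are globally generated by Lemmas \ref{reduce} and \ref{bpf}. By Propositions \ref{regular} and \ref{log}, $T_X$ is globally generated, so $\mathrm{Aut}^0(X)$ is transitive. This group is linear, because $\Pic(X)$ is discrete and the group therefore preserves a very ample class. Hence $X$ is rational homogeneous. The second assertion holds because a general translate of a subvariety meets a given subvariety properly \cite{Kl74}.
\end{proof}

\subsection{Horospherical varieties}\label{ss:horo}

In this subsection $X$ is horospherical. We record the dimensions of its orbits in \ref{sss:pre}, and deduce parts $(iii)$ and $(iv)$ of Theorem \ref{B} in \ref{sss:two} and \ref{sss:one}.

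\subsubsection{Preliminaries}\label{sss:pre}

Choose a point $x$ of the open $G$-orbit with $G_x\supseteq U^-$. Then $Bx$ is open, and the normalizer $Q$ of $G_x$ is a parabolic subgroup containing $B^-$. The elements of $M$ are characters of $Q$, and $G_x$ is their common kernel. The colors are the closures of the preimages of the Schubert divisors under $Gx\to G/Q$. We identify them with the simple roots which are not roots of the Levi factor of $Q$. For these facts see \cite[\S2]{BM13}.

For $J\subseteq\fB$, let $Q_J\supseteq B^-$ be the parabolic subgroup whose Levi factor has all simple roots except the colors in $J$. Thus $Q_\fB=Q$, and $Q_J=G$ if $J$ contains no color. Put
\[
d(J)=\dim G/Q_J=\#\{\text{positive roots whose support meets }J\}.
\]
We omit braces when $J$ has one element. Call $J$ a \emph{face} if $J=\fB(O)$ for some $G$-orbit $O$.

\begin{prop}[{\cite[Thms.~3.3, 4.2, Cor.~6.2]{Kn91}, \cite[Prop.~2.4]{BM13}}]\label{orbits}
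$(i)$ The cones spanned by $(\nu_D)_{D\in J}$, for $J$ a face, form a complete fan in $N_{\mathbb{Q}}$. Its maximal cones come from the closed orbits, and every subset of a face is a face.

$(ii)$ A face $J$ comes from a unique orbit. The closure $X_J$ of this orbit is the union of the orbits $O$ with $\fB(O)\supseteq J$, and
\begin{equation}\label{dim}
\dim X_J=r-|J|+d(\fB\setminus J).
\end{equation}
\end{prop}

For $D\in\fB$, the canonical section $s_D$ of $\cO_X(D)$ is a $B$-eigenvector, so it generates a simple $G$-module $V_D$. Evaluation at $x$ defines a nonzero vector $v_D\in V_D^*$. It is fixed by $U^-$, so it is a lowest weight vector, of weight opposite to that of $s_D$. The stabilizer of the line $\mathbb{C}s_D$ is the stabilizer of $D$. This is $G$ for a boundary divisor, and the corresponding maximal parabolic subgroup for a color. Passing to opposite subgroups, we find that
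\begin{equation}\label{stab}
\text{the stabilizer of the line $\mathbb{C}v_D$ is $Q_D$.}
\end{equation}

\subsubsection{The case of codimension two}\label{sss:two}

The following lemma supplies the surface which will violate $(*_2)$. For a boundary divisor it appears in Case 1 of \cite[\S4.4.2]{Li13}. Allowing colors as well makes the other cases unnecessary.

\begin{lem}\label{surface}
Let $Y$ be a $G$-stable irreducible curve contained in some $D\in\fB$. Then $D\cdot W=cY$ for some effective $2$-cycle $W$ and some $c>0$.
\end{lem}

\begin{proof}
Write $Y=X_J$, so that $D\in J$, and put $Y'=X_{J\setminus D}$ and $d=d(D)$. By \eqref{dim} we have $d(\fB\setminus J)\leq1$. So $\fB\setminus J$ contains at most one color, and such a color is an isolated vertex of the Dynkin diagram. Hence no support of a root meets both $D$ and $\fB\setminus J$, and \eqref{dim} gives $\dim Y'=d+2$.

The base locus $\bigcap_g gD$ of $V_D$ is the union of the orbits contained in $D$, so it meets $Y'$ exactly in $Y$. By \eqref{stab}, outside this locus $V_D$ defines a morphism to $G/Q_D$, a variety of dimension $d$. The translates of $D$ are preimages of hyperplane sections having no common point. Therefore general translates satisfy
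\[
Y'\cap g_0D\cap\dots\cap g_dD=Y.
\]
They cut $Y'$ properly one after another, since the base locus on $Y'$ is only a curve. Thus $W=g_1D\cdots g_dD\cdot Y'$ is an effective $2$-cycle, and $g_0D\cdot W$ is a positive multiple of $Y$.
\end{proof}

\begin{thm}\label{codim2}
If $n\geq3$, then $(*_2)$ implies $(*_1)$.
\end{thm}

\begin{proof}
Suppose that $D\in\fB$ is not nef, and take $\varphi:X\to X'$ from Lemma \ref{contract}. A component $Y$ of $\Exc(\varphi)$ of dimension $a\geq2$ would give
\[
(D\cdot H_1)\cdot(H_2\cdots H_{a-1}\cdot Y)<0,
\]
against $(*_2)$. So $\Exc(\varphi)$ is a union of $G$-stable contracted curves. Let $Y$ be one of them.

For a sufficiently ample divisor $A'$ on $X'$, the sheaf $\varphi_*\cO_X(D)\otimes\cO_{X'}(A')$ is globally generated. Then $|D+\varphi^*A'|$ has no base point outside $\Exc(\varphi)$. Since $\dim D\geq2$, some member $D'$ does not contain $D$, and $D'\cdot D$ is effective. With $W$ as in Lemma \ref{surface},
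\[
(D'\cdot D)\cdot W=c\,D'\cdot Y=c\,D\cdot Y<0,
\]
again against $(*_2)$.
\end{proof}

\begin{rmk}
Colors cannot be ignored here. Let $X$ be the bundle of lines in $\cO\oplus\cO(-2)^{\oplus3}$ over $\PP^1$, which is horospherical under $SL_2\times GL_3$, and let $Y$ be the section given by $\cO$. The only boundary divisor is disjoint from $Y$, yet $-K_X\cdot Y=-4$. So nonnegativity of the boundary divisors on $Y$ does not by itself imply $-K_X\cdot Y\geq0$, a step taken in Case 2 of \cite[\S4.4.2]{Li13}. The proof above does not involve $K_X$.
\end{rmk}

\subsubsection{The case of divisors}\label{sss:one}

Assume $(*_1)$. We determine the fan, extract one consequence of smoothness, and then write down the product decomposition. For toric varieties the first lemma is contained in \cite[Prop.~5.3]{FS09}.

\begin{lem}\label{fan}
There are a basis $h_1,\dots,h_\rho$ of $\Pic(X)$ and a partition $\fB=\fB_1\sqcup\dots\sqcup\fB_\rho$ into nonempty sets such that the members of $\fB_i$ have class $h_i$. The fan of $X$ is that of $\prod_i\PP^{|\fB_i|-1}$, and $J\subseteq\fB$ is a face if and only if it contains no $\fB_i$.
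\end{lem}

\begin{proof}
Let $O$ be a closed orbit. Effective divisors are nef, so by Lemma \ref{bpf} the classes of $\fB\setminus\fB(O)$ freely generate the monoid of effective classes. A free commutative monoid has only one basis. Hence the set $\{h_1,\dots,h_\rho\}$ of these classes does not depend on $O$.

Given $D\in\fB$, choose $O$ whose cone contains $-\nu_D$. Since $(\nu_{D'})_{D'\in\fB(O)}$ is a basis, $D\notin\fB(O)$. So the class of $D$ is one of the $h_i$, which defines the partition. Moreover each maximal face omits exactly one member of each $\fB_i$.

By Proposition \ref{basic}$(ii)$ we now have
\begin{equation}\label{M}
M=\Big\{(a_D)\in\ZZ^\fB\ \Big|\ \sum_{D\in\fB_i}a_D=0\text{ for all }i\Big\},\qquad r=\sum_i(|\fB_i|-1).
\end{equation}
Thus the $\nu_D$ are the standard generators of the fan of $\prod_i\PP^{|\fB_i|-1}$. The maximal cones of that fan are obtained by omitting one generator from each $\fB_i$. The fan of $X$ is a complete subfan of it, so the two fans are equal.
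\end{proof}

Number the sets so that $|\fB_i|\geq2$ exactly for $1\leq i\leq m$, and let $\fB_0=\bigcup_{i>m}\fB_i$. Let $P=Q_{\fB_0}$, and let $L$ be its Levi factor containing $T$. The positive roots of $L$ are those whose support avoids $\fB_0$.

The next lemma takes the place of the smoothness criterion \cite[Thm.~2.6]{Pa06}, from which Li derives it.

\begin{lem}\label{roots}
The support of a positive root of $L$ meets at most one of $\fB_1,\dots,\fB_m$.
\end{lem}

\begin{proof}
Otherwise some path in the Dynkin diagram of $L$ joins colors $\alpha\in\fB_i$ and $\beta\in\fB_j$ with $i\neq j$. A shortest such path passes through no other color. The sum of its vertices is a root $\gamma$ whose support meets $\fB$ exactly in $\{\alpha,\beta\}$.

By Lemma \ref{fan} the set $\{\alpha,\beta\}$ is a face, so $X_\alpha\cap X_\beta=X_{\{\alpha,\beta\}}$ is nonempty. Formula \eqref{dim} can be rewritten as
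\[
\codim X_J=|J|+\#\{\text{positive roots $\delta$}\mid\emptyset\neq\mathrm{supp}(\delta)\cap\fB\subseteq J\}.
\]
The roots counted for $\alpha$ and those counted for $\beta$ form disjoint sets. All of them are counted for $\{\alpha,\beta\}$, and so is the additional root $\gamma$. Hence
\[
\codim(X_\alpha\cap X_\beta)>\codim X_\alpha+\codim X_\beta,
\]
which is impossible in a smooth variety.
\end{proof}

We conclude by comparing dimensions along a finite morphism to a product. Li uses this device for varieties with nef tangent bundle in \cite[\S2.2]{Li15}, where Theorem \ref{B}$(iv)$ is taken as known.

\begin{thm}\label{product}
There is a $G$-equivariant morphism $\pi:X\to G/P$ whose fibers are isomorphic to a product of $m$ smooth projective $L$-horospherical varieties of Picard number one.
\end{thm}

\begin{proof}
\emph{Step 1: a finite morphism.} As $\fB_i$ is not a face, no orbit lies in all of its members. So the modules $V_D\subseteq H^0(X,h_i)$, $D\in\fB_i$, have no common zero. They define an equivariant morphism to a projective space of lines,
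\[
\phi_i:X\to\PP\Big(\bigoplus_{D\in\fB_i}V_D^*\Big),\qquad\phi_i(x)=\Big[\sum_{D\in\fB_i}v_D\Big].
\]
The morphism $\Phi=(\phi_1,\dots,\phi_\rho)$ contracts no curve, because the $h_i$ span $\Pic(X)$. Hence it is finite.

It is also injective on $Gx$. Indeed, if $g$ fixes $\Phi(x)$, then for each $i$ it multiplies the vectors $v_D$, $D\in\fB_i$, by a common scalar. By \eqref{stab}, $g$ lies in $\bigcap_DQ_D=Q$, and it is in the kernel of the weights of $s_D/s_{D'}$ for $D,D'\in\fB_i$. These weights generate $M$ by \eqref{M}, so $g\in G_x$.

\emph{Step 2: the fibration.} By \eqref{stab}, the point $(\phi_i(x))_{i>m}$ has stabilizer $P$. Its orbit is complete, so $(\phi_i)_{i>m}$ is a morphism $\pi:X\to G/P$. Let $F$ be the fiber through $x$; the other fibers are translates of it. Since $X=G\times^PF$, the fiber $F$ is smooth and $Px$ is dense in it. The unipotent radical of $P$ lies in $U^-\subseteq G_x$, so $Px=Lx$. By \eqref{dim},
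\[
\dim F=r+d(\fB)-d(\fB_0).
\]

\emph{Step 3: the product.} For $1\leq i\leq m$ let $F_i=\phi_i(F)$, the closure of $L\phi_i(x)$. It has positive dimension, as the vectors $v_D$, $D\in\fB_i$, have distinct weights. Projection to $\prod_{D\in\fB_i}\PP(V_D^*)$ maps $L\phi_i(x)$ onto $L/(L\cap Q_{\fB_i})$, and the fiber through $\phi_i(x)$ lies in $\PP(\bigoplus_{D\in\fB_i}\mathbb{C}v_D)$. Therefore
\[
\dim F_i\leq|\fB_i|-1+e_i,
\]
where $e_i$ is the number of positive roots of $L$ whose support meets $\fB_i$. Lemma \ref{roots} says that $\sum_ie_i=d(\fB)-d(\fB_0)$. Together with \eqref{M}, this gives $\sum_i\dim F_i\leq\dim F$.

By Step 1, the morphism $F\to\prod_{i\leq m}F_i$ is finite, and injective on $Lx$. It is therefore surjective and birational, so it is the normalization. Thus
\[
F\cong\widetilde F_1\times\dots\times\widetilde F_m,
\]
where $\widetilde F_i$ is the normalization of $F_i$. Each $\widetilde F_i$ is projective, and it is smooth because $F$ is. It is $L$-horospherical, since its dense orbit $L\phi_i(x)$ contains a point fixed by $L\cap U^-$.

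\emph{Step 4: Picard numbers.} The preimage under $\pi$ of the open Bruhat cell is the product of $F$ and an affine space. Hence the restriction $\Pic(X)\to\Pic(F)$ is surjective. It kills $h_i$ for $i>m$, so $F$ has Picard number at most $m$. The Picard numbers of the $m$ factors are positive and their sum is at most that of $F$. So each of them equals one.
\end{proof}

\subsection{Toric varieties}\label{ss:toric}

It remains to prove Theorem \ref{B}$(i)$.

\begin{thm}\label{toric}
A smooth projective toric variety satisfying $(*_k)$ for some $1\leq k\leq n-1$ is a product of projective spaces. Such a product satisfies $(*_k)$ for all $k$.
\end{thm}

\begin{proof}
Take for $G$ the torus of $X$, so that $X$ is both toroidal and horospherical. Lemma \ref{reduce} gives $(*_1)$, and Lemma \ref{fan} identifies the fan of $X$ with that of a product of projective spaces. The converse is a special case of Theorem \ref{toroidal}.
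\end{proof}

\end{document}
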